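\documentclass{amsart}
\usepackage{amssymb}

\title[A Positive Self-Dual Basis on Double Posets]{A Positive Self-Dual Basis for the Hopf Algebra on Double Partially Ordered Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\DD}{\mathbf D}
\newcommand{\At}{\mathbf A}
\newcommand{\Co}{\mathbf C}
\newcommand{\Fl}{\mathbf B}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}

\begin{abstract}
Malvenuto and Reutenauer made the module $\BZ\DD$ spanned by the finite double posets into a Hopf algebra, whose product and coproduct are adjoint for the scalar product counting pictures. We determine the structure of this Hopf algebra, together with its scalar product, over the integers. An explicit mapping with nonnegative coefficients, which generalizes the sum of the linear extensions of a labelled poset, is an isometric isomorphism from $\BZ\DD$ onto a Hopf algebra of coloured permutations. We deduce that $\BZ\DD$ has a $\BZ$-basis in which the product is the shifted shuffle, the coproduct is deconcatenation, every double poset has nonnegative coordinates, and the matrix of the scalar product is monomial. In particular, product and coproduct have the same structure constants, all equal to $0$ or $1$, up to an involution of the basis. This last property is also obtained for labelled posets and for naturally labelled posets. Finally, we show that the involution, and the signs and weights in the scalar product, cannot be avoided.
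\end{abstract}

\maketitle

\section{Introduction}

We show that the Hopf algebra on double posets, with its scalar product, is a Hopf algebra of coloured permutations. A {\em double poset} is a finite set with two partial orders. Malvenuto and Reutenauer proved in \cite{MR}, Theorem 2.1, that double posets span a graded Hopf algebra $\BZ\DD$, and that the number $\langle E,F\rangle$ of pictures from $E$ to $F$ (a notion which extends that of \cite{Z1}) defines a Hopf pairing:
$$\langle xy,z\rangle=\langle x\otimes y,\delta(z)\rangle .$$

In the two classical examples, symmetric functions \cite{Z2} and permutations \cite{MR95}, much more is true. There is a $\BZ$-basis in which the structure constants of the product are nonnegative and equal to those of the coproduct (up to inversion, for permutations). Skew shapes, respectively labelled posets, expand positively in this basis, and the number of pictures is read off from the expansions. Our purpose is to obtain all of this for double posets.

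The closest results are due to Foissy. He proved in \cite{F1} that, over a field, the Hopf algebra of double posets is free and cofree, and that the pairing is nondegenerate exactly in characteristic $0$. In particular the pairing does not identify $\BZ\DD$ with its dual, as is pointed out in \cite{Gr}. By \cite{F2}, over a field of characteristic different from $2$, a free and cofree graded connected Hopf algebra is isomorphic to its dual and is determined by its Hilbert series; these isomorphisms depend on choices of complementary subspaces, and give neither integrality nor positivity. In \cite{F3} certain sub-Hopf-algebras of double posets are identified isometrically with the Hopf algebra of permutations; see \cite{FP} for an extension to surjections.

To each double poset we associate a sum of coloured permutations, obtained by cutting it into irreducible pieces. This mapping is an isomorphism of Hopf algebras over $\BZ$, and it is an isometry for a suitable bilinear form on the pieces (Theorem \ref{iso}). It restricts to labelled posets and to naturally labelled posets. We then diagonalize the form on the pieces without losing positivity. This gives our main result (Theorem \ref{main}): $\BZ\DD$ has a basis $(s_u)$, indexed by coloured permutations, which multiplies by shifted shuffle and comultiplies by deconcatenation, in which each double poset has nonnegative coordinates, and such that
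$$\langle s_u,s_v\rangle=
\begin{cases}
\prod_{i}\pm|\operatorname{Aut}(c_i)| & \text{if } v=u^{-1},\\
0 & \text{otherwise.}
\end{cases}$$
Here the $c_i$ are the colours of $u$, which are themselves double posets, and each sign depends only on the colour. The first step is explicit and combinatorial. The second uses the arithmetic of quadratic forms, and the basis it produces is not canonical.

All bialgebras below are graded and connected, so that they are Hopf algebras. All bilinear forms on graded modules are symmetric, with distinct degrees orthogonal. Such a form over $\BZ$ is {\em perfect} if its determinant is $\pm1$ in each degree.

\section{Double posets and coloured permutations}

\subsection{Atoms and colours}

We first recall the definitions of \cite{MR}. Double posets $(E,<_1,<_2)$ are taken up to isomorphism; they form a set $\DD$, graded by cardinality. A subscript $n$ will always indicate the part of degree $n$. Subsets carry the induced orders, and $B<_rB'$ means that $x<_ry$ for all $x\in B$, $y\in B'$. A double poset is {\it special} if $<_2$ is total. We write $\bullet$ for the double poset with one element, and $z_E$ for the number of automorphisms of $E$.

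The product $EF$ is the disjoint union of $E$ and $F$, with $E<_2F$ as the only new relations. The coproduct is $\delta(E)=\sum I\otimes(E\setminus I)$, summed over the inferior ideals $I$ of $(E,<_1)$. A {\it picture} from $E$ to $F$ is a bijection $\alpha$ such that $\alpha$ and $\alpha^{-1}$ are both increasing from $<_1$ to $<_2$. The number of pictures is $\langle E,F\rangle$.

Let $\pi$ be a double poset on $\{1,\ldots,k\}$, $k\geq1$, and let $E_1,\ldots,E_k$ be nonempty double posets. The {\it substitution} $\pi[E_1,\ldots,E_k]$ is the disjoint union of the $E_i$, with the new relations $E_i<_rE_j$ whenever $i<_rj$ in $\pi$, for $r=1,2$.

For $\sigma\in S_k$, put
$$N(\sigma)=\{(i,j): i<j,\ \sigma(i)<\sigma(j)\},\qquad
\Inv(\sigma)=\{(i,j): i<j,\ \sigma(i)>\sigma(j)\}.$$
Let $W_\sigma$ be the double poset on $\{1,\ldots,k\}$ whose first order is $N(\sigma)$ and whose second order is the natural one. These are the special plane posets of \cite{F3}. Note that $EF=W_{21}[E,F]$ for nonempty $E,F$. Moreover,
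$$W_\sigma[W_{\tau_1},\ldots,W_{\tau_k}]=W_{\sigma[\tau_1,\ldots,\tau_k]},$$
where $\sigma[\tau_1,\ldots,\tau_k]$ is the usual inflation: as a word it is $w_1\cdots w_k$, where the letters of $w_i$ are in the same relative order as those of $\tau_i$, and are smaller than those of $w_j$ if $\sigma(i)<\sigma(j)$.

We use two classes of nonempty special double posets: the class $\mathbf W$ of the $W_\sigma$, and the class $\mathbf P$ of those whose two orders are total. Each has $k!$ members of cardinality $k$, and is closed under substitution and under passing to nonempty subsets. Let $\mathbf O$ be one of these classes. A nonempty double poset is {\it $\mathbf O$-irreducible} if it is not of the form $\pi[E_1,\ldots,E_k]$ with $\pi\in\mathbf O$ and $k\geq2$. We call {\it atoms} the $\mathbf W$-irreducible double posets, and {\it colours} the $\mathbf P$-irreducible ones. They form graded sets $\At$ and $\Co$.

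The next lemma is an instance of the classical substitution decomposition, see \cite{MoRa}.

\begin{lemma}\label{fact}
Let $\mathbf O$ be $\mathbf W$ or $\mathbf P$.

(i) If $\pi\in\mathbf O$, each $\mathbf O$-irreducible subset of $\pi[E_1,\ldots,E_k]$ lies in some $E_i$.

(ii) Each nonempty double poset is uniquely of the form $E=\pi[E_1,\ldots,E_k]$, where $\pi\in\mathbf O$ is numbered according to its second order and the $E_i$ are $\mathbf O$-irreducible. One has $z_E=z_{E_1}\cdots z_{E_k}$.
\end{lemma}

\noindent{\bf Proof.} A nonempty subset $B$ is the substitution of the nonempty sets $B\cap E_i$ into a subset of $\pi$. This proves (i). For (ii), take an expression with $k$ maximal. Its blocks are irreducible, because $\mathbf O$ is closed under substitution. By (i), the blocks of any expression with irreducible blocks are the maximal irreducible subsets of $E$, and they are numbered according to $<_2$. Hence the expression is unique, and each automorphism of $E$ preserves each block. \hfill $\Box$

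\subsection{The bialgebra of coloured permutations}

Let $K$ be a set graded by positive integers, finite in each degree. A {\it permutation coloured by $K$} is a sequence $u=(\sigma;c_1,\ldots,c_k)$ with $k\geq0$, $\sigma\in S_k$ and $c_i\in K$. We view it as the word $\sigma(1)\cdots\sigma(k)$, whose $i$-th letter carries the label $c_i$. Its {\it length} is $k$, its {\it degree} is the sum of the degrees of the $c_i$, and its {\it inverse} is
$$u^{-1}=(\sigma^{-1};c_{\sigma^{-1}(1)},\ldots,c_{\sigma^{-1}(k)}).$$
Let $S(K)$ be the set of these words. The product of $u$ and $v$ in $\BZ S(K)$ is their {\it shifted shuffle}: add the length of $u$ to each letter of $v$, and sum all shuffles of the two words. The coproduct is $\delta(u)=\sum st(u')\otimes st(u'')$, summed over the factorizations $u=u'u''$ of the word $u$, where $st$ renumbers the letters of a word by $1,2,\ldots$ in the same relative order. In all these operations the letters keep their labels. This is the bialgebra of \cite{NT} and \cite{BH}; for $K=\{\bullet\}$ it is that of \cite{MR95}.

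A bilinear form $b$ on $\BZ K$ defines a form on $\BZ S(K)$, as in \cite{BH}:
$$\big((\sigma;c_1,\ldots,c_k),(\tau;c'_1,\ldots,c'_l)\big)_b=
\begin{cases}
\prod_i b(c_i,c'_{\sigma(i)}) & \text{if } \tau=\sigma^{-1},\\
0&\text{otherwise.}
\end{cases}$$
We regard $(\sigma;c_1,\ldots,c_k)$ as multilinear in the $c_i$. Then a graded linear isomorphism $\BZ K\rightarrow\BZ K'$ induces an isomorphism of bialgebras $\BZ S(K)\rightarrow\BZ S(K')$, and an isometry induces an isometry.

We shall need finer operations. Let $\sigma\in S_k$, $k\geq1$. For nonempty $u_1,\ldots,u_k$, let $\mu_\sigma(u_1,\ldots,u_k)$ be the sum of those terms of their shifted shuffle in which, for each $(i,j)\in N(\sigma)$, all letters coming from $u_i$ are to the left of all letters coming from $u_j$. Let $\delta_\sigma(v)$ be the sum of $st(v_1)\otimes\cdots\otimes st(v_k)$ over the factorizations $v=v_1\cdots v_k$ into nonempty words in which, for each $(i,j)\in N(\sigma)$, all letters of $v_i$ are smaller than all letters of $v_j$. Then
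\begin{equation}\label{adjS}
(\mu_\sigma(u_1,\ldots,u_k),v)_b=(u_1\otimes\cdots\otimes u_k,\delta_\sigma(v))_b .
\end{equation}
Indeed, $w$ is a term of the shifted shuffle of the $u_i$ if and only if $w^{-1}=w_1\cdots w_k$ with $st(w_i)=u_i^{-1}$. In that case the letters of $w_i$ are the positions in $w$ of the letters coming from $u_i$, so that the two conditions indexed by $N(\sigma)$ correspond. Finally, $(w,v)_b$ is computed by comparing $w^{-1}$ and $v$ position by position. For $\sigma=21$, Eq.~(\ref{adjS}) says that $(\,,)_b$ is a Hopf pairing.

\subsection{An isomorphism onto coloured permutations}\label{secphi}

A {\it flag} of a double poset $E$ is an ordered partition $\Fl=(B_1,\ldots,B_k)$ of $E$ into nonempty blocks, such that $x\in B_i$, $y\in B_j$ and $x<_1y$ imply $i\leq j$. It is {\it atomic} if all its blocks are atoms. Put
$$R(\Fl)=\{(i,j): i<j,\ B_i<_2B_j\},$$
and let $R(\Fl)^c$ be the set of the other pairs $(i,j)$ with $i<j$. The relation $R(\Fl)$ is transitive, but it need not be of the form $N(\rho)$. We correct this by a closure operation which is familiar in the study of the weak order, see for instance \cite{CPP}.

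\begin{lemma}\label{closure}
The transitive closure of $R(\Fl)^c$ is $\Inv(\rho)$ for a unique permutation $\rho=\rho(\Fl)$ in $S_k$. For any $\tau\in S_k$, one has $N(\tau)\subseteq R(\Fl)$ if and only if $N(\tau)\subseteq N(\rho)$.
\end{lemma}

\noindent{\bf Proof.} Write $R=R(\Fl)$, and let $I$ be the closure. A set of pairs is an inversion set if and only if it and its complement are transitive. So we must check that $(i,l)\in I$ and $i<j<l$ imply $(i,j)\in I$ or $(j,l)\in I$. Take $i=i_0<\cdots<i_m=l$ with consecutive pairs in $R^c$. If $j$ is one of the $i_a$, we are done. Otherwise $i_a<j<i_{a+1}$ for some $a$. Since $R$ is transitive, one of $(i_a,j)$ and $(j,i_{a+1})$ is in $R^c$, and we are done again. For the last assertion, the transitive relation $\Inv(\tau)$ contains $R^c$ if and only if it contains $I$. \hfill $\Box$
\medskip

Define a graded linear mapping $\Phi:\BZ\DD\rightarrow\BZ S(\At)$ by
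$$\Phi(E)=\sum_{\Fl}\,(\rho(\Fl);B_1,\ldots,B_k),$$
where the sum is over all atomic flags of $E$. The empty double poset is sent to the empty word.

\begin{theorem}\label{iso}
$\Phi$ is an isomorphism of Hopf algebras. There is an integral bilinear form $b$ on $\BZ\At$ such that $\langle x,y\rangle=(\Phi(x),\Phi(y))_b$ for all $x,y\in\BZ\DD$.
\end{theorem}

Note that the flags whose blocks are singletons are the linear extensions $(e_1,\ldots,e_n)$ of $<_1$. If $E$ is special, and $\omega(e)$ is the rank of $e$ for $<_2$, such a flag has $\rho=\omega(e_1)\cdots\omega(e_n)$. Thus, for special $E$, the terms of $\Phi(E)$ whose labels are all $\bullet$ give the homomorphism $L$ of \cite{MR}, Section 3. The restriction of the theorem to the span of the $W_\sigma$, where $\bullet$ is the only atom that occurs, is due to Foissy \cite{F3}.

Consider for instance the degree $2$. There are five double posets: $O$, with no relation; $X=W_{21}$, with a relation for $<_2$ only; $Y$, with a relation for $<_1$ only; $P=W_{12}$, with two equal total orders; and $Q$, with two opposite total orders. The atoms are $Y,Q,O$ and the colours are $X,Y,O$. Omitting the labels $\bullet$, we have
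$$\Phi(P)=12,\qquad \Phi(X)=12+21,$$
$$\Phi(Y)=21+(1;Y),\qquad \Phi(Q)=21+(1;Q),\qquad \Phi(O)=21+21+(1;O).$$
The matrix of $b$ in the basis $Y,Q,O$ is
\begin{equation}\label{deg2}
\begin{pmatrix}-1&-1&-2\\-1&0&-2\\-2&-2&-2\end{pmatrix}.
\end{equation}

For the proof, we carry the operations $\delta_\sigma$ over to double posets. For $\sigma\in S_k$, let $\delta_\sigma(F)$ be the sum of $B_1\otimes\cdots\otimes B_k$ over all flags $\Fl$ of $F$ with $k$ blocks, atomic or not, such that $N(\sigma)\subseteq R(\Fl)$.

\begin{lemma}\label{ops}
Let $\sigma\in S_k$, let $E_1,\ldots,E_k$ be nonempty double posets, and let $F$ be a double poset. Then

(i) $\langle W_\sigma[E_1,\ldots,E_k],F\rangle=\langle E_1\otimes\cdots\otimes E_k,\delta_\sigma(F)\rangle$;

(ii) $\Phi(W_\sigma[E_1,\ldots,E_k])=\mu_\sigma(\Phi(E_1),\ldots,\Phi(E_k))$;

(iii) $\Phi^{\otimes2}(\delta(F))=\delta(\Phi(F))$ and $\Phi^{\otimes k}(\delta_\sigma(F))=\delta_\sigma(\Phi(F))$.
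\end{lemma}

\noindent{\bf Proof.} Put $E=W_\sigma[E_1,\ldots,E_k]$.

(i) Let $\alpha:E\rightarrow F$ be a bijection and $B_i=\alpha(E_i)$. For two elements of the same block, the picture conditions say that each restriction $E_i\rightarrow B_i$ is a picture. For elements of distinct blocks, the condition on $\alpha^{-1}$ says that $(B_1,\ldots,B_k)$ is a flag, and the condition on $\alpha$ says that $B_i<_2B_j$ for $(i,j)\in N(\sigma)$.

(ii) By Lemma \ref{fact}(i), the atomic flags $\Fl$ of $E$ are the shuffles of atomic flags $\Fl^1,\ldots,\Fl^k$ of $E_1,\ldots,E_k$ in which, for $(i,j)\in N(\sigma)$, the blocks of $\Fl^i$ precede those of $\Fl^j$. Let $w$ be the corresponding term of the shifted shuffle of $\rho(\Fl^1),\ldots,\rho(\Fl^k)$. We must show that $\rho(\Fl)=w$.

Let $p<q$, with $B_p\subseteq E_i$ and $B_q\subseteq E_j$. If $i\neq j$, then each of the conditions $(p,q)\in R(\Fl)^c$ and $(p,q)\in\Inv(w)$ is equivalent to $i>j$. On the positions occupied by a single $\Fl^i$, the restriction of $\Inv(w)$ is by definition the transitive closure of the restriction of $R(\Fl)^c$. Hence $\Inv(w)$ lies between $R(\Fl)^c$ and its transitive closure. Being transitive, it equals the latter.

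(iii) An inferior ideal $I$, together with atomic flags of $I$ and of $F\setminus I$, is the same thing as an atomic flag of $F$ cut into two possibly empty pieces. Likewise, a flag $(F_1,\ldots,F_k)$ of $F$, together with an atomic flag of each $F_i$, is the same thing as an atomic flag $\Fl$ of $F$ whose set of positions is cut into nonempty consecutive intervals $J_1,\ldots,J_k$. An increasing sequence with both ends in an interval $J$ stays in $J$. So the permutation attached to the piece $(B_p)_{p\in J}$ is the standardization of the corresponding factor of $\rho(\Fl)$. This proves the first identity.

For the second, it remains to see that the same cuts are allowed on both sides. Let
$$H=\bigcup_{(i,j)\in N(\sigma)}J_i\times J_j .$$
A cut contributes to the left-hand side if $H\subseteq R(\Fl)$, and to the right-hand side if $H\subseteq N(\rho(\Fl))$. Now $H=N(\sigma[\tau_1,\ldots,\tau_k])$, where $\tau_i$ is the decreasing permutation of length $|J_i|$. By Lemma \ref{closure} the two conditions are equivalent. \hfill $\Box$
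\medskip

\noindent{\bf Proof of theorem.} By Lemma \ref{ops}(ii) with $\sigma=21$, and by Lemma \ref{ops}(iii), $\Phi$ is a homomorphism of bialgebras. For an atom $A$, $\Phi(A)$ is the sum of $(1;A)$ and of words of length at least $2$. Hence, for atoms $A_1,\ldots,A_k$, Lemma \ref{ops}(ii) gives
\begin{equation}\label{tri}
\Phi(W_\sigma[A_1,\ldots,A_k])=\sum_{N(\tau)\supseteq N(\sigma)}(\tau;A_1,\ldots,A_k)^{-1}+\text{words of length}>k;
\end{equation}
here $\tau(i)$ is the position of the letter $i$ in the shuffle. By Lemma \ref{fact}(ii), $W_\sigma[A_1,\ldots,A_k]\mapsto(\sigma;A_1,\ldots,A_k)^{-1}$ is a bijection between the two bases in each positive degree. Order them by $k$, then by $|N(\sigma)|$. By Eq.~(\ref{tri}) the matrix of $\Phi$ is unitriangular, so $\Phi$ is bijective.

For the same reason, $\Phi$ maps the span of the nonempty non-atoms onto the span of the words of length at least $2$. Thus, for an atom $A$, the element
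$$t_A=\Phi^{-1}((1;A))$$
is the sum of $A$ and of a linear combination of non-atoms. Put $b(A,A')=\langle t_A,t_{A'}\rangle$.

We prove that $\langle x,y\rangle=(\Phi(x),\Phi(y))_b$ on $\BZ\DD_n$ by induction on $n$, the case $n=0$ being clear. If $x=W_\sigma[E_1,\ldots,E_k]$ with $k\geq2$, then Lemma \ref{ops}, the induction hypothesis and Eq.~(\ref{adjS}) give
\begin{align*}
\langle x,y\rangle&=\langle E_1\otimes\cdots\otimes E_k,\delta_\sigma(y)\rangle
=\big(\Phi(E_1)\otimes\cdots\otimes\Phi(E_k),\delta_\sigma(\Phi(y))\big)_b\\
&=\big(\mu_\sigma(\Phi(E_1),\ldots,\Phi(E_k)),\Phi(y)\big)_b=(\Phi(x),\Phi(y))_b .
\end{align*}
By symmetry, the identity holds as soon as $x$ or $y$ is a non-atom. It holds for $x=t_A$, $y=t_{A'}$ by the definition of $b$. Since the non-atoms and the $t_A$ span $\BZ\DD_n$, the proof is complete. \hfill $\Box$

\subsection{Sub-bialgebras}

Call a homogeneous basis of a bialgebra {\it positive self-dual} if its structure constants are nonnegative, and if it has an involution $x\mapsto x'$ such that the coefficient of $z$ in $xy$ is always that of $x'\otimes y'$ in $\delta(z')$. When the involution is the identity, these are Zelevinsky's axioms \cite{Z2}. The basis $S(K)$ is positive self-dual for inversion, with structure constants $0$ and $1$.

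\begin{corollary}
Let $\mathbf M\subseteq\DD$ contain the empty double poset, and be closed under taking inferior ideals of $<_1$ and their complements, and under the operations $W_\sigma[E_1,\ldots,E_k]$. Then $\Phi$ maps $\BZ\mathbf M$ isomorphically onto $\BZ S(\At\cap\mathbf M)$. Hence $\BZ\mathbf M$ has a positive self-dual basis, and the number of pairs of atomic flags of $E$ and $F$ whose coloured permutations are mutually inverse defines a perfect Hopf pairing on $\BZ\mathbf M$.
\end{corollary}

\noindent{\bf Proof.} The blocks of a flag of an element of $\mathbf M$ are in $\mathbf M$. Hence $\Phi(\BZ\mathbf M)\subseteq\BZ S(\At\cap\mathbf M)$. Moreover $W_\sigma[A_1,\ldots,A_k]$ is in $\mathbf M$ if and only if all the $A_i$ are, since $(A_1,\ldots,A_k)$ is a flag of it. By Eq.~(\ref{tri}) the inclusion is an equality. The pairing is the one given by the form for which the atoms are orthonormal. \hfill $\Box$
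\medskip

This applies to $\DD$ itself. It also applies to the two sub-bialgebras studied in \cite{MR}: that of special double posets, and that of the naturally labelled ones (special, with $<_2$ extending $<_1$). On both of these, the pairing by pictures is degenerate.

\section{The self-dual basis}

\subsection{A basis with monomial scalar product}

For a double poset $E$, let $E^*$ be obtained by exchanging the two orders. The set $\Co$ of colours is stable under this involution. Put $d(c)=z_c$ for each colour with $c^*=c$. For each pair of distinct colours $\{c,c^*\}$, put $d=z_c$ on one of them and $d=-z_c$ on the other. We also write $d$ for the diagonal form on $\BZ\Co$ with these entries. For $u=(\sigma;c_1,\ldots,c_k)$, let $d(u)=d(c_1)\cdots d(c_k)$.

\begin{theorem}\label{main}
$\BZ\DD$ has a $\BZ$-basis $(s_u)_{u\in S(\Co)}$ with the following properties.

(i) The mapping $u\mapsto s_u$ is an isomorphism of graded Hopf algebras from $\BZ S(\Co)$ onto $\BZ\DD$. In particular, the basis is positive self-dual.

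(ii) $\langle s_u,s_v\rangle$ equals $d(u)$ if $v=u^{-1}$, and $0$ otherwise.

(iii) For each double poset $E$ one has $E=\sum_u m_u(E)s_u$ with nonnegative integers $m_u(E)$. If $E$ is special, the terms whose colours are all $\bullet$ are its linear extensions.
\end{theorem}

Note that the number of pictures from $E$ to $F$ is therefore
$$\sum_u d(u)\,m_u(E)\,m_{u^{-1}}(F).$$
This is the analogue, for arbitrary double posets, of Zelevinsky's count of pictures by Littlewood-Richardson coefficients \cite{Z1}, and of the count by mutually inverse linear extensions in \cite{MR}, Section 3. The theorem also describes at once the degeneracy in positive characteristic.

\begin{corollary}
Over a field of characteristic $p$, the radical of the pairing by pictures is spanned by the $s_u$ such that $p$ divides $z_c$ for some colour $c$ of $u$. The other $s_u$ span a sub-Hopf-algebra, on which the pairing is nondegenerate.
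\end{corollary}

The theorem is a consequence of Theorem \ref{iso} and of the following result, proved in the next subsection.

\begin{prop}\label{diag}
For each $n\geq1$ there is a bijective isometry $(\BZ\At_n,b)\rightarrow(\BZ\Co_n,d)$ which sends each atom to a linear combination of colours with nonnegative coefficients.
\end{prop}

\noindent{\bf Proof of theorem.} These isometries induce an isometric isomorphism of Hopf algebras $\Gamma:\BZ S(\At)\rightarrow\BZ S(\Co)$ whose matrix is nonnegative. It fixes the words labelled only by $\bullet$, and no such word occurs in the image of another word. Put $s_u=(\Gamma\circ\Phi)^{-1}(u)$, and apply Theorem \ref{iso} and the note which follows it. \hfill $\Box$

\subsection{The scalar product on atoms}

A {\it lattice} over $\BZ$ or $\BZ_p$ is a free module of finite rank with a symmetric bilinear form of nonzero determinant. The {\it norm} of a vector is its scalar product with itself. We use three classical facts.

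\begin{itemize}
\item[(Q1)] For nondegenerate forms over $\BQ$, and for lattices over $\BZ_p$ with $p$ odd, isometric orthogonal summands can be cancelled (\cite{OM}, 42:16 and 92:3).

\item[(Q2)] A lattice over $\BZ_2$ is an orthogonal sum of Jordan constituents. The one of scale $2^j$ is a unimodular lattice whose form has been multiplied by $2^j$; it is called {\it odd} if this unimodular lattice has a vector of odd norm. The ranks and parities do not depend on the decomposition. Suppose that two lattices are isometric over $\BQ_2$, that their constituents have the same ranks, and that for both the constituents of scales $1,2,\ldots,2^J$ are odd and the others are zero. Then the lattices are isometric. This is the case of \cite{OM}, Theorem 93:29, in which the further conditions of that theorem hold automatically. (In the language of \cite{CS}, Chapter 15, and \cite{AGM}, there is a single compartment.)

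\item[(Q3)] Let $\Lambda$ be an indefinite lattice over $\BZ$ with a unimodular orthogonal summand of rank at least $3$. A lattice which is isometric to $\Lambda$ over $\BR$ and over every $\BZ_p$ is isometric to $\Lambda$. This follows from Eichler's theorem on spinor genera; see \cite{CS}, Chapter 15, Theorem 19, or \cite{AGM}, Theorems 2.1 and 2.2.
\end{itemize}

We need three lemmas. The first one concerns only the bilinear forms, not the Hopf structure.

\begin{lemma}\label{half}
Over $\BZ[1/2]$, the forms $\langle\,,\rangle$ on $\BZ\DD_n$ and $(\,,)_d$ on $\BZ S(\Co)_n$ are isometric.
\end{lemma}

\noindent{\bf Proof.} Let $[E,F]$ be the number of isomorphisms $E\rightarrow F^*$; it is $z_E$ if $F=E^*$, and $0$ otherwise. Let $\zeta(E)$ be the sum of the double posets $(E,<_1,\prec)$, over all partial orders $\prec$ contained in $<_2$. The linear mapping $\zeta$ is unitriangular. The number $[\zeta(E),\zeta(F)]$ counts the triples $(\prec,\prec',\alpha)$, where $\prec$ and $\prec'$ are contained in the second orders of $E$ and $F$, and where the bijection $\alpha:E\rightarrow F$ carries $<_1$ onto $\prec'$ and $\prec$ onto $<_1$. A bijection belongs to exactly one such triple if it is a picture, and to none otherwise. Hence $\langle\,,\rangle$ is isometric to $[\,,]$.

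For $u=(\sigma;c_1,\ldots,c_k)\in S(\Co)$, let $E_u$ be the disjoint union of the $c_i$, with $c_i<_1c_j$ if $i<j$, and $c_i<_2c_j$ if $\sigma(i)<\sigma(j)$. By Lemma \ref{fact}(ii) for $\mathbf P$, this is a bijection $S(\Co)\rightarrow\DD$, and $z_{E_u}=\prod_iz_{c_i}$. Moreover $E_u^*=E_v$ with $v=(\sigma;c_1^*,\ldots,c_k^*)^{-1}$. So $[\,,]$ becomes the form $(\,,)_{d'}$, where $d'$ is the restriction of $[\,,]$ to $\BZ\Co$. Finally $d'$ and $d$ are isometric over $\BZ[1/2]$: if $c\neq c^*$, the two vectors $c\pm\frac12c^*$ are orthogonal for $d'$, with norms $\pm z_c$. \hfill $\Box$
\medskip

Let $T_n\subseteq\BZ\DD_n$ be the span of the $t_A$, $A\in\At_n$. It is isometric to $(\BZ\At_n,b)$. By Theorem \ref{iso} and its proof, $\BZ\DD_n$ is the orthogonal direct sum of $T_n$ and of the span of the non-atoms. The form being nondegenerate by Lemma \ref{half}, $T_n$ is exactly the set of vectors orthogonal to all non-atoms.

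The triangularity used in the next proof is the one by which Foissy \cite{F1} obtained nondegeneracy.

\begin{lemma}\label{dual}
$T_n$ has a $\BZ$-basis $(v_A)_{A\in\At_n}$ such that:

(i) $\langle v_A,t_{A'}\rangle$ is $z_A$ if $A=A'$, and $0$ otherwise;

(ii) if $A^*=A$, then $v_A$ has norm $z_A$;

(iii) if $n\geq3$, some linear combination of the $v_A$ with nonnegative coefficients has negative norm.
\end{lemma}

\noindent{\bf Proof.} Let $h(E)$ be the number of relations $x<_2y$ in $E$, minus the number of relations $x<_1y$. A picture from $E^*$ to $F$ is a bijection $E\rightarrow F$ which preserves $<_2$ and whose inverse preserves $<_1$. If there is one, then $h(F)\geq h(E)$, and in case of equality it is an isomorphism. The automorphisms of $F$ act freely on these pictures. So $U(E,F)=\langle E^*,F\rangle/z_F$ is an integer, $U(E,E)=1$, and $U(E,F)=0$ if $F\neq E$ and $h(F)\leq h(E)$.

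For $E\in\DD_n$ define, by decreasing induction on $h(E)$,
\begin{equation}\label{defv}
v_E=E^*-\sum_{h(F)>h(E)}U(E,F)\,v_F .
\end{equation}
By induction, $\langle v_E,G\rangle$ is $z_E$ if $G=E$, and $0$ for any other double poset $G$. Also, $v_E-E^*$ is an integral combination of the $F^*$ with $h(F)>h(E)$. Hence the $v_E$ form a basis of $\BZ\DD_n$, and those indexed by atoms form a basis of $T_n$. Since $t_{A'}-A'$ is a combination of non-atoms, (i) follows.

Moreover, $\langle v_E,v_G\rangle$ is $z_G$ times the coefficient of $G$ in $v_E$. This gives (ii). For (iii), let $E$ have just one relation, $x<_2y$, and let $G$ have just two, $x<_1y$ and $x<_1y'$. Both are atoms, because each has an element which is $<_2$-incomparable to all the others. As $h(E^*)=-1<h(E)$, we have $\langle v_E,v_E\rangle=0$. As $h(G^*)=2=h(E)+1$, Eq.~(\ref{defv}) gives
$$\langle v_E,v_G\rangle=-z_G\,U(E,G^*)=-\langle E^*,G^*\rangle<0 .$$
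Hence $\lambda v_E+v_G$ has negative norm for large $\lambda$. \hfill $\Box$
\medskip

Let $\nu$ denote the $2$-adic valuation.

\begin{lemma}\label{palin}
For $n\geq1$ and $0\leq j\leq\nu(n!)$, there is an atom $A$ of degree $n$ with $A^*=A$ and $\nu(z_A)=j$.
\end{lemma}

\noindent{\bf Proof.} Given a palindromic composition $(n_1,\ldots,n_r)$ of $n$, let $A$ be the disjoint union of sets $B_i$ of cardinality $n_i$, with the relations $B_i<_1B_l$ and $B_l<_2B_i$ for $i<l$, and no others. Then $A^*=A$ and $z_A=\prod_in_i!$. It is an atom, since a nonempty non-atom has elements $x<_2y$ for which $y<_1x$ fails. By Legendre's formula, $\nu(z_A)$ is $n$ minus the total number of digits $1$ in the binary expansions of the $n_i$.

Consider the sequences $(p_1,\ldots,p_l,m,p_l,\ldots,p_1)$ of sum $n$, where the $p_i$ are powers of $2$ and $m\geq0$; a part $0$ is to be ignored. If $m\geq2$, choose a term $2^a\geq2$ of the binary expansion of $m$, and replace $m$ by the three parts $2^{a-1},m-2^a,2^{a-1}$. If $m\leq1$ and some $p_i=2^a$ is at least $2$, halve its two copies and add $2^a$ to $m$. Each of these moves lowers $\nu(z_A)$ by exactly $1$. If neither is possible, all parts are at most $1$ and $\nu(z_A)=0$. Starting from $(n)$, we thus meet all values from $\nu(n!)$ down to $0$. \hfill $\Box$
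\medskip

\noindent{\bf Proof of proposition.} We use induction on $n$. For $n=1$, both lattices are spanned by $\bullet$, of norm $1$. For $n=2$, the matrix (\ref{deg2}) shows that $Y$, $Q-Y$, $O-2Y$ is an orthogonal basis with norms $-1,1,2$. These are the values of $d$ on $\Co_2$, and $Y,Q,O$ have nonnegative coordinates in this basis. Let now $n\geq3$, and let $\Lambda$ be the lattice $(\BZ\Co_n,d)$.

1. {\it $T_n$ and $\Lambda$ are isometric over $\BQ$, and over $\BZ_p$ for $p$ odd.} Over these rings, $\BZ S(\At)_n$ and $\BZ S(\Co)_n$ are isometric, by Theorem \ref{iso} and Lemma \ref{half}. Each is the orthogonal sum of its part of length $1$, which is $T_n$, respectively $\Lambda$, and of its part of length at least $2$. The latter parts involve only labels of degree less than $n$, so they are isometric by induction. We conclude by (Q1).

2. {\it They are isometric over $\BZ_2$.} By Lemma \ref{fact}(ii), the multiset of the $z_E$, $E\in\DD_n$, consists of $k!$ copies of $z_{E_1}\cdots z_{E_k}$ for each sequence $(E_1,\ldots,E_k)$ of atoms of total degree $n$. The same is true with colours instead of atoms. It follows by induction that the multisets $(z_A)_{A\in\At_n}$ and $(z_c)_{c\in\Co_n}$ coincide. By Lemma \ref{dual}(i), the Gram matrices of $T_n$ and $\Lambda$ have therefore the same elementary divisors. So their Jordan constituents over $\BZ_2$ have the same ranks. They vanish beyond the scale $2^J$, $J=\nu(n!)$, since each $z_A$ divides $n!$.

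Let $0\leq j\leq J$, and take $A$ as in Lemma \ref{palin}. By Lemma \ref{dual}, $v_A$ has norm $z_A$, and its scalar products with $T_n$ are multiples of $z_A$. Hence it spans an orthogonal summand of $T_n$, and the constituent of scale $2^j$ of $T_n$ is odd. That of $\Lambda$ is then nonzero, and it is odd because $\Lambda$ is diagonal. We conclude by step 1 and (Q2).

3. {\it They are isometric over $\BZ$.} A nonempty double poset is a colour as soon as one of its orders is not a nontrivial ordinal sum. Let $c_0$ have a total first order and an empty second order. Let $c_1$ have both orders equal to a chain of $n-1$ elements together with an isolated element. Then $c_0,c_0^*,c_1$ are three colours without nontrivial automorphisms, and $d(c_0)=-d(c_0^*)$. So (Q3) applies: $T_n$ has an orthogonal basis $(e_c)_{c\in\Co_n}$ with norms $d(c)$.

4. {\it Positivity.} Let $\Omega$ be the set of $y\in T_n\otimes\BR$ with $\langle y,t_A\rangle>0$ for all $A\in\At_n$. It is the open convex cone of the combinations of the $v_A$ with positive coefficients. Its closure contains a vector of positive norm and a vector of negative norm, by Lemmas \ref{dual} and \ref{palin}. So does $\Omega$, and therefore $\Omega$ contains a nonzero isotropic vector.

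The nonzero real isotropic vectors form a smooth hypersurface. No nonempty open subset of it lies in a hyperplane, because a nondegenerate form of rank at least $3$ does not vanish on a hyperplane. Its rational points are dense, as one sees by projecting from the rational point $e_{c_0}+e_{c_0^*}$. Hence there is an isotropic vector $y\in T_n\cap\Omega$ whose coordinates in the basis $(e_c)$ are all nonzero. After changing the signs of some $e_c$, we may assume that they are all positive.

Choose $w\in T_n$ with $\langle w,y\rangle=0$ and $\langle w,w\rangle\neq0$. For an integer $m$, consider the Eichler transformation
$$g(x)=x+2m\langle x,y\rangle w-2m\langle x,w\rangle y-2m^2\langle w,w\rangle\langle x,y\rangle y .$$
Expanding the norm of $g(x)$ shows that $g$ preserves the form. It maps $T_n$ into itself and has determinant $\pm1$, so it is an automorphism of $T_n$. Since $\langle t_A,y\rangle>0$, for large $m$ all coordinates of all the $g(t_A)$ have the sign of $-\langle w,w\rangle$. Replacing $g$ by $-g$ if necessary, they are positive. The required isometry is $A\mapsto g(t_A)$, followed by $e_c\mapsto c$. \hfill $\Box$

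\subsection{The involution, the weights and the internal product}

One might hope to remove the inversion or the weights $d(u)$ from Theorem \ref{main}. One might also ask for a perfect pairing compatible with the internal product of \cite{MR}. Recall that $E\circ F$ is the sum, over the increasing bijections $\phi:(E,<_1)\rightarrow(F,<_2)$, of the double posets obtained from $E$ by keeping its second order and pulling back the first order of $F$ along $\phi$. None of this is possible.

\begin{prop}
(i) No Hopf pairing on $\BR\DD$ is positive definite. In particular, there is no homogeneous basis in which product and coproduct have identical structure constants.

(ii) Suppose that parts (i) and (ii) of Theorem \ref{main} hold for another graded set $K$, with integer weights $d_K(c)$. Then in each degree the number of elements of $K$, the number of negative weights, and the group $\bigoplus_c\BZ/d_K(c)\BZ$ are the same as for $\Co$ and $d$. In particular, in each degree $n\geq2$, some weight is negative and some weight differs from $\pm1$.

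(iii) No perfect form on $\BZ\DD$ satisfies $(E\circ F,G)=(E,F\circ G)$ for all $E,F,G$.
\end{prop}

\noindent{\bf Proof.} We use the notation of Section \ref{secphi} for the degree $2$.

(i) The argument is the one which gives commutativity in \cite{Z2}. The elements $\bullet$ and $t_Y$ are primitive, hence so is their commutator $x$. It is nonzero, since $\Phi(x)$ involves four distinct words. For any Hopf pairing,
$$(x,x)=(\bullet\otimes t_Y-t_Y\otimes\bullet,\ x\otimes1+1\otimes x)=0 .$$
A basis as in the statement would be orthonormal for a Hopf pairing.

(ii) The lattice $\BZ\DD_n$ is the orthogonal sum of $(\BZ K_n,d_K)$ and of the span of the words of length at least $2$. The rank, signature and elementary divisors of this span are determined by those of the lattices $(\BZ K_m,d_K)$, $m<n$. Ranks and signatures are additive, and finite abelian groups cancel in direct sums, so the first assertion follows by induction. For the second, one of the colours $c_0,c_0^*$ above has weight $-1$, and the colour without relations has weight $n!$.

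(iii) For $F\in\DD_2$, the product $F\circ O$ is $2F$ or $0$. Each element of $\DD_2$ is an internal product: $G=G\circ P$ for $G=Y,P,Q$, while $X=P\circ X$ and $O=Y\circ X$. So the identity implies that $(G,O)$ is even for all $G\in\DD_2$, and the form is not perfect. \hfill $\Box$

\end{document}
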